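# The first moment of symmetric square L-functions in a single weight: the unweighted average and longer twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Balkanova–Frolenkov evaluated the harmonically weighted first moment of $L(\frac12,\mathrm{sym}^2f)$ over Hecke eigenforms of weight $k$. We remove the harmonic weight and prove an unconditional asymptotic formula for every large even $k$, with main term of order $k\log k$ and error $O(k^{4/5+\varepsilon})$. The error has size $k^{1/2+o(1)}$ in mean square, and we compute its oscillating components. For the harmonic moment twisted by $\lambda_f(l^2)$ we improve the error $l^{5/6+\varepsilon}k^{-1/2}$ to $l^{3/4+\varepsilon}k^{-1/2}$. On average over $l$ we obtain $l^{1/2+\varepsilon}k^{-1/2}$, the bound given by the Lindelöf hypothesis.

## 1. Introduction

Let $k\ge12$ be even, put $\nu=k-1$, and let $\mathcal B_k$ be the set of normalized Hecke cusp forms of weight $k$ for $SL_2(\mathbb Z)$. Write
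$$L_f(s)=L(s,\mathrm{sym}^2f)=\zeta(2s)\sum_{l\ge1}\lambda_f(l^2)l^{-s}.$$
The harmonic average is
$$\langle\alpha_f\rangle_k=\sum_{f\in\mathcal B_k}\omega_f\alpha_f,\qquad \omega_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}(f,f)}=\frac{2\pi^2}{\nu L_f(1)}.\tag{1.1}$$
Put
$$\mathcal M_k=\frac{\Gamma'}{\Gamma}\Big(k-\frac12\Big)+2\gamma+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac34\Big)-\log(2\pi^{3/2}),$$
and define $\mathcal E_k(l)$ by
$$\langle\lambda_f(l^2)L_f(\tfrac12)\rangle_k=\frac{\mathcal M_k-\log l}{\sqrt l}+\mathcal E_k(l).$$

### Previous results

*The harmonic moment.* After work of Lau and Khan, Fomenko and Sun proved $\mathcal E_k(1)\ll k^{-1/2}$; see [BF1] for the history. Liu [Liu] showed that $\mathcal E_k(1)$ is, up to $O_B(k^{-B})$, the sum of two explicit oscillating terms involving $L(\frac12,\chi_{-4})$ and $L(\frac12,\chi_{-3})$. Balkanova and Frolenkov [BF1] made the remainder exponentially small, using an exact formula that goes back to Zagier [Z]. This settles the untwisted harmonic moment, so further progress must concern the twist or the weight $\omega_f$.

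*Twists.* Improving a bound of Ng, [BF1] proves $\mathcal E_k(l)\ll l^{5/6+\varepsilon}k^{-1/2}$. Under the Lindelöf hypothesis for quadratic Dirichlet $L$-functions it proves $\mathcal E_k(l)\ll l^{1/2+\varepsilon}k^{-1/2}$.

*The unweighted moment.* Kohnen and Sengupta [KS] proved $\sum_{f\in\mathcal B_k}L_f(\frac12)\ll k^{1+\varepsilon}$, assuming that all the central values are nonnegative. Unconditionally, Lam's bound $\langle L_f(\frac12)^2\rangle_k\ll k^{1/3+\varepsilon}$ [Lam] gives $O(k^{7/6+\varepsilon})$. I know of no earlier asymptotic formula. The standard method of removing harmonic weights [KM] needs a bound such as $\langle|L_f(\frac12)|\rangle_k\ll k^\varepsilon$, which is not known for a single weight. The recent second moment asymptotics in [BF2, BF3] involve an average over the weight or the spectral parameter.

### New results

**Theorem 1.** *We have*
$$\sum_{f\in\mathcal B_k}L(\tfrac12,\mathrm{sym}^2f)=\frac{k-1}{12}\Big(\zeta(\tfrac32)\mathcal M_k+\zeta'(\tfrac32)\Big)+E(k),\qquad E(k)\ll_\varepsilon k^{4/5+\varepsilon}.$$

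The next theorem determines the mean square order of $E(k)$ and gives the counterparts of Liu's secondary terms. Sums over $k$ always run over even integers.

**Theorem 2.** *For large $K$,*
$$K^2\ll\sum_{K\le k\le2K}E(k)^2\ll_\varepsilon K^{2+\varepsilon}.$$
*Moreover, fix coprime integers with $0\le t_0<2l_0$, and put $\theta_0=\arccos(t_0/2l_0)$ and $D_0=t_0^2-4l_0^2$. If $\Omega\in C_c^\infty(1,2)$ and $\int\Omega=1$, then*
$$\lim_{K\to\infty}\frac2K\sum_k\Omega\Big(\frac kK\Big)\frac{E(k)}{\sqrt\nu}\sin\nu\theta_0=-\frac{\sqrt{2\pi}}{12\,l_0|D_0|^{1/4}}\sum_{j\ge1}\frac{\mathcal L_{j^2D_0}(\frac12)}{j^{3/2}}.\tag{1.2}$$

Here $\mathcal L_D$ is Zagier's $L$-series, defined in §2. The right side of (1.2) is a multiple of the central $L$-value of the character of $\mathbb Q(\sqrt{D_0})$. Every imaginary quadratic field arises in this way, whereas only two appear in Liu's formula.

**Theorem 3.** *For all $Z\ge1$,*
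$$\sum_{l\le Z}|\mathcal E_k(l)|^4\ll_\varepsilon Z^{3+\varepsilon}k^{-2}.$$
*In particular $\mathcal E_k(l)\ll l^{3/4+\varepsilon}k^{-1/2}$ for every $l$, and the conditional bound of [BF1] holds unconditionally in fourth power mean over $l$.*

The twisted formula is therefore an asymptotic for all $l\le k^{2/5-\varepsilon}$, in place of $l\le k^{3/8-\varepsilon}$, and for almost all $l\le k^{1/2-\varepsilon}$.

Theorem 1 rests on two mean square estimates for a single weight. Define a smoothed Dirichlet polynomial of length $X$ by
$$A_f(X)=\frac1{2\pi i}\int_{(0)}L_f(\tfrac12+u)X^ue^{u^2}\,du.$$

**Theorem 4.**

*(a) $\langle L_f(\frac12)^2\rangle_k\ll k^{1/5+\varepsilon}$.*

*(b) $\langle A_f(X)^2\rangle_k\ll Xk^{-3/5+\varepsilon}$ for $k^{3/5}\le X\le k^{13/10}$.*

Part (a) is the holomorphic analogue of a theorem of Khan and Young [KY] for Maass forms, and the exponent $1/5$ is theirs. I have not found the holomorphic case in the literature, so I prove it here. The strategy, Voronoi summation for Zagier's series, is that of Frolenkov's proof in the Maass case and of [BF2, BF3].

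Part (b) is the main new ingredient. It gives the bound $k^\varepsilon$ at length $k^{3/5}$, beyond the length $k^{1/2}$ at which off-diagonal terms enter Petersson's formula. Its proof combines two-dimensional van der Corput differencing with Weil's bound. Theorem 3 is much simpler: it comes from inserting Heath-Brown's fourth moment bound into the exact formula.

## 2. Preliminaries

We write $e(x)=e^{2\pi ix}$, and $\varepsilon>0$ may change from line to line. *Negligible* means $O_A(k^{-A})$ for every $A$. The symbols $\ll_s$ and $O_s$ allow a factor $e^{O(|s|)}$. A smooth function is *flat* if it is supported in $[\frac12,2]^2$ and each of its partial derivatives, including the function itself, is $O(1)$. We freely use Deligne's bound and $\langle1\rangle_k\ll1$.

### Zagier's series

The letter $D$ denotes an integer congruent to $0$ or $1$ modulo $4$. Let
$$\rho_c(D)=\#\{x\bmod 2c:\ x^2\equiv D \bmod 4c\},\qquad a_c(D)=\sum_{b\mid c}\mu(c/b)\rho_b(D),$$
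$$\mathcal L_D(s)=\zeta(2s)\sum_{c\ge1}\frac{a_c(D)}{c^s}=\sum_{c\ge1}\frac{b_c(D)}{c^s}.$$
The coefficients are multiplicative in $c$, and $b_p(D)=(\frac Dp)$ for odd primes $p$. The standard bound for the number of square roots of a residue gives
$$a_c(D),\ b_c(D)\ll c^\varepsilon(c,D)^{1/2}.\tag{2.1}$$

We recall the following facts from [Z] and [BF1, §4]. First, $\mathcal L_0(s)=\zeta(2s-1)$. Second, let $D=dj^2$, where $d$ is $1$ or a fundamental discriminant, and let $\chi_D=(\frac d\cdot)$. Then
$$\mathcal L_D(s)=L(s,\chi_D)\,j^{1/2-s}\sum_{j_1j_2j_3=j}\frac{\mu(j_1)\chi_D(j_1)}{\sqrt{j_1}}\Big(\frac{j_2}{j_3}\Big)^{s-1/2}.\tag{2.2}$$
Thus $\mathcal L_D(s)\ll|D|^\varepsilon|L(s,\chi_D)|$ for $\Re s\ge\frac12$. The only possible pole is a simple one at $s=1$, when $D$ is a square.

Heath-Brown [HB, Theorem 2] proved that $\sum_\chi|L(s,\chi)|^4\ll(Y|s|)^{1+\varepsilon}$ for $\Re s=\frac12$, where $\chi$ runs over real primitive characters of conductor at most $Y$. Summing over $j$ gives
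$$\sum_{0<|D|\le Y}\big(|L(s,\chi_D)|^4+|\mathcal L_D(s)|^4\big)\ll|s|^2Y^{1+\varepsilon}\qquad(\Re s=\tfrac12).\tag{2.3}$$

For integers $l\ge1$ and $|t|<2l$ we write
$$D=t^2-4l^2,\qquad\theta=\arccos(t/2l)\in(0,\pi),\qquad\text{so that}\quad |D|^{1/2}=2l\sin\theta.$$
Since $|D|=(2l-t)(2l+t)$, each $D$ arises from $O(|D|^\varepsilon)$ pairs $(l,t)$. By (2.3) and Hölder's inequality,
$$\sum_{l\le Z}\sum_{|t|<2l}\frac{|\mathcal L_D(s)|^n}{|D|^{\alpha}}\ll_s Z^{2-2\alpha+\varepsilon}\qquad(1\le n\le4,\ \ 0\le\alpha<1,\ \ \Re s=\tfrac12).\tag{2.4}$$
The same holds with $L(s,\chi_D)$ in place of $\mathcal L_D(s)$.

### Approximate functional equations

Put $L_\infty(s)=(2\pi^{3/2})^{-s}\Gamma(\frac{s+1}2)\Gamma(s+k-1)$. The function $L_\infty(s)L_f(s)$ is entire and invariant under $s\mapsto1-s$. For $\sigma\in\{\frac12,1\}$, the usual contour shift gives
$$L_f(\sigma)=\sum_{l\ge1}\frac{\lambda_f(l^2)}{l^\sigma}V_\sigma(l,k),\tag{2.5}$$
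where
$$V_\sigma(y,k)=\frac1{2\pi i}\int_{(2)}\frac{L_\infty(s)}{L_\infty(\sigma)}\zeta(2s)y^{\sigma-s}\mathcal H_\sigma(s)\,ds,\qquad \mathcal H_\sigma(s)=\frac{e^{(s-\sigma)^2}}{s-\sigma}+\frac{e^{(s+\sigma-1)^2}}{s+\sigma-1}.$$
By Stirling's formula, for every fixed $A>0$,
$$y^ik^j\partial_y^i\partial_k^jV_\sigma(y,k)\ll(k/y)^A,\qquad V_1(y,k)=\zeta(2)+O\big((y/k)^{1/4}\big).\tag{2.6}$$
Similarly,
$$A_f(X)=\sum_{l\ge1}\frac{\lambda_f(l^2)}{\sqrt l}U\Big(\frac lX\Big),\qquad U(y)=\frac1{2\pi i}\int_{(1)}\zeta(1+2u)e^{u^2}y^{-u}\,du,\tag{2.7}$$
and $y^jU^{(j)}(y)\ll(1+y)^{-A}$.

## 3. The twisted moment

We need the Zagier–Balkanova–Frolenkov formula in the following form.

**Lemma 5.** *For $\Re s=\frac12$ and $l\le k^{3/2}$,*
$$\langle\lambda_f(l^2)L_f(s)\rangle_k=P_k(l,s)-\Big(\frac{2\pi}\nu\Big)^s\sum_{|t|<2l}\mathcal L_D(s)|D|^{(s-1)/2}\sin\nu\theta+\mathcal R_k(l,s).$$
*Here $P_k(l,s)\ll_s l^{-1/2}\log k$, $P_k(l,\frac12)=l^{-1/2}(\mathcal M_k-\log l)$, and*
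$$\mathcal R_k(l,s)\ll_s\frac l{k^{3/2}}\sum_{|t|<2l}\frac{|\mathcal L_D(s)|}{|D|^{3/4}}+k^{-A}.$$
*In particular, by (2.4),*
$$\sum_{l\le Z}\frac{|\mathcal R_k(l,s)|}l\ll_s k^{-3/2}Z^{1/2+\varepsilon}\qquad(Z\le k^{3/2}).\tag{3.1}$$

*Proof.* Take first $2<\Re s<3$. Petersson's formula gives
$$\langle\lambda_f(l^2)L_f(s)\rangle_k=\frac{\zeta(2s)}{l^s}+2\pi i^{-k}\zeta(2s)\sum_{c,n\ge1}\frac{S(l^2,n^2;c)}{c\,n^s}J_\nu\Big(\frac{4\pi ln}c\Big).$$
Apply Poisson summation to $n$ modulo $c$. The complete sum is
$$\sum_{n\bmod c}S(l^2,n^2;c)e(nt/c)=c\,a_c(t^2-4l^2)$$
by [BF1, proof of Lemma 4.1]. The right side becomes
$$\frac{\zeta(2s)}{l^s}+2\pi i^{-k}(4\pi l)^{s-1}\sum_{t\in\mathbb Z}\mathcal L_{t^2-4l^2}(s)\,I\Big(\frac t{2l}\Big),\qquad I(y)=\int_0^\infty J_\nu(x)e^{-ixy}x^{-s}\,dx.\tag{3.2}$$

Now use $x^{-s}=\Gamma(s)^{-1}\int_0^\infty u^{s-1}e^{-ux}du$ and the Laplace transform $\int_0^\infty J_\nu(x)e^{-x\sinh z}dx=e^{-\nu z}/\cosh z$. Substitute $u+iy=\sinh z$ and deform the path inside the half-strip $\Re z\ge0$, $|\Im z|\le\pi/2$. If $z_0$ is the point of this half-strip with $\sinh z_0=iy$, we obtain
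$$I(y)=\frac{e^{-\nu z_0}}{\Gamma(s)}\int_0^\infty\big(\sinh(z_0+v)-\sinh z_0\big)^{s-1}e^{-\nu v}\,dv.$$
The three evaluations below also continue (3.2) meromorphically to $\Re s=\frac12$.

*Terms with $|t|>2l$.* Here $z_0=\beta\pm i\pi/2$ with $e^\beta\ge\max(|t|/2l,\,1+l^{-1/2})$. On the critical line $I\ll_s e^{-\nu\beta}(\nu\sinh\beta)^{-1/2}$. Since $l\le k^{3/2}$, these terms sum to $O_s(k^{-A})$.

*Terms with $t=\pm2l$.* We have
$$\int_0^\infty(\cosh v-1)^{s-1}e^{-\nu v}dv=2^{1-s}\frac{\Gamma(k-s)\Gamma(2s-1)}{\Gamma(k+s-1)}.$$
By the functional equation of $\zeta$, these terms and the first term of (3.2) add up to
$$P_k(l,s)=\frac{\zeta(2s)}{l^s}+\frac{L_\infty(1-s)}{L_\infty(s)}\frac{\zeta(2-2s)}{l^{1-s}}.$$
The poles at $s=\frac12$ cancel, and the stated value and bound follow.

*Terms with $|t|<2l$.* Here $z_0=i(\frac\pi2-\theta)$, and
$$\sinh(z_0+v)-\sinh z_0=\sin\theta\,\sinh v\,\big(1+i\cot\theta\tanh\tfrac v2\big).$$
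On the critical line, the $(s-1)$th power of this is $(v\sin\theta)^{s-1}(1+O_s(v/\sin\theta))$. Hence
$$I(\cos\theta)=i^{-\nu}e^{i\nu\theta}(\sin\theta)^{s-1}\nu^{-s}\Big(1+O_s\Big(\frac1{\nu\sin\theta}\Big)\Big).$$
Finally $i^{-k-\nu}=i$. Since $\nu$ is odd, averaging the terms $t$ and $-t$ replaces $ie^{i\nu\theta}$ by $-\sin\nu\theta$. ∎

**Proof of Theorem 3.** Let $l\le k^{3/2}$. Since $|D|\ge l$, Lemma 5 gives
$$\mathcal E_k(l)\ll k^{-1/2}\Big(1+\sum_{|t|<2l}|\mathcal L_D(\tfrac12)||D|^{-1/4}\Big).$$
As $\sum_{|t|<2l}|D|^{-1/3}\ll l^{1/3}$, Hölder's inequality yields
$$|\mathcal E_k(l)|^4\ll k^{-2}\Big(1+l\sum_{|t|<2l}|\mathcal L_D(\tfrac12)|^4\Big).$$
Now sum over $l$ using (2.4).

For $l>k^{3/2}$ we use Theorem 4(a), whose proof does not depend on Theorem 3. With Cauchy's inequality it gives $\mathcal E_k(l)\ll l^\varepsilon k^{1/10}\ll l^{1/2+\varepsilon}k^{-1/2}$. ∎

## 4. A first exponential sum estimate

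Put $m=2l-t$ and $r=2l+t$. The pairs $(l,t)$ with $|t|<2l$ correspond to the pairs $m,r\ge1$ with $4\mid m+r$, and
$$D=-mr,\qquad\theta=2\arctan\sqrt{m/r}.$$
We write $\sum'$ for summation subject to $4\mid m+r$. For $1\le M\le R$ put
$$\vartheta=\sqrt{M/R},\qquad N=MR,\qquad T=\nu\vartheta,\qquad\phi(x)=\frac2\vartheta\arctan(\vartheta\sqrt x).$$
Then
$$\nu\theta=T\phi\Big(\frac{m/M}{r/R}\Big),\qquad\phi'=\frac1B,\qquad B(x)=\sqrt x\,(1+\vartheta^2x).\tag{4.1}$$

**Proposition 6.** *If $1\le M\le R\le\nu^{1+\varepsilon}$ and $W$ is flat, then*
$$S:={\sum_{m,r}}'\,\mathcal L_{-mr}(\tfrac12)\,e^{i\nu\theta}\,W\Big(\frac mM,\frac rR\Big)\ll\nu^{O(\varepsilon)}N^{1/2}\big(\nu^2\vartheta^4+\nu\vartheta\big)^{1/2}.$$

We need a Voronoi formula. Such formulas for $\mathcal L_D$ are due to Balkanova and Frolenkov; see [BF2, §4]. The version we use has a short direct proof. Write $\check\psi(u)=\int\psi(y)e(uy)\,dy$.

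**Lemma 7.** *Let $\psi\in C_c^\infty(0,\infty)$, and define $\psi^*\in C_c^\infty(-\infty,0)$ by $\psi^*(-1/y)=2^{-1/2}e(\frac18)\,y\,\psi(y)$. For $m\ge1$,*
$$\sum_{l\in\mathbb Z}\mathcal L_{m^2-4ml}(\tfrac12)\,\check\psi\Big(\frac14-\frac lm\Big)=m\sum_{cd=m}\frac1{\sqrt c}\sum_D(-1)^{dD}a_c(D)\,\mathcal L_D(\tfrac12)\,\check{\psi^*}\Big(\frac{d^2D}4\Big).$$

*Proof.* For $j\in\mathbb Z$ let $\Theta_j(z)=\sum_{n\in\mathbb Z}e((n+j/2)^2z)$. For a rational $x$ with denominator $q(x)$ let
$$g_j(x)=\frac1{q(x)}\sum_{n\bmod q(x)}e\big((n+j/2)^2x\big)=\lim_{\kappa\to0}\sqrt{2\kappa}\,\Theta_j(x+i\kappa).$$
The limit may be taken in the sector $|\arg\kappa|\le\pi/4$. Both functions depend only on $j$ modulo $2$.

If $D\equiv j^2\pmod4$, then $\rho_c(D)$ counts the roots modulo $c$ of the integral polynomial $(n+j/2)^2-D/4$. Detecting these roots by additive characters gives
$$a_c(D)=\sum_{\substack{a\bmod c\\(a,c)=1}}g_j(a/c)\,e(-aD/4c).\tag{4.2}$$
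Also $g_j(x+1)=e(j^2/4)g_j(x)$. Poisson summation in $D$ therefore gives, for $\varphi\in C_c^\infty(\mathbb R)$ and $\Re s>2$,
$$\sum_{D\equiv j^2\,(4)}\mathcal L_D(s)\check\varphi(D/4)=\zeta(2s)\sum_{x\in\mathbb Q}q(x)^{-s}g_j(x)\varphi(x).\tag{4.3}$$

Take $\varphi(\xi)=m^2\psi(m^2\xi)$ and $j=m$, and detect the condition $m\mid(m^2-D)/4$ by additive characters. By (4.3), the left side of the lemma, with $s$ in place of $\frac12$, is
$$\frac{\zeta(2s)}m\sum_{cd=m}\ \sum_{\substack{a\bmod c\\(a,c)=1}}\ \sum_{\xi\in\mathbb Q}q\Big(\frac ac+\xi\Big)^{-s}e\Big(-\frac{am^2}{4c}\Big)g_m\Big(\frac ac+\xi\Big)\varphi(\xi).\tag{4.4}$$
Let $a\bar a\equiv1\pmod c$. Since $c\mid m$, Poisson summation modulo $c$ gives
$$\begin{aligned}e\Big(-\frac{am^2}{4c}\Big)\Theta_m\Big(\frac ac+z\Big)&=\sum_ne\Big(\frac{an^2}c\Big)e\big((n+m/2)^2z\big)\\&=(-2iz)^{-1/2}\sum_{j=0,1}(-1)^{jd}g_j\Big(\frac{\bar a}c\Big)\Theta_j\Big(-\frac{\bar a}c-\frac1{c^2z}\Big).\end{aligned}$$
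Let $z$ tend vertically to a rational $\xi>0$, and put $\xi^*=-1/(c^2\xi)$. We obtain
$$e\Big(-\frac{am^2}{4c}\Big)g_m\Big(\frac ac+\xi\Big)=\frac{c\xi}{(-2i\xi)^{1/2}}\sum_{j=0,1}(-1)^{jd}g_j\Big(\frac{\bar a}c\Big)g_j\Big(-\frac{\bar a}c+\xi^*\Big).$$

The map $a/c+\xi\mapsto-\bar a/c+\xi^*$ is given by a matrix in $SL_2(\mathbb Z)$ with bottom row $(c,-a)$. Hence $q(-\bar a/c+\xi^*)=c\xi\,q(a/c+\xi)$. Insert these two facts in (4.4), apply (4.3) to the sum over $\xi^*$, and then apply (4.2) to the sum over $\bar a$. The result is
$$\frac1m\sum_{cd=m}\sum_D(-1)^{dD}a_c(D)\mathcal L_D(s)\check\varphi_c(D/4),\qquad\varphi_c(\xi^*)=\frac{(c\xi)^{s+1}}{(-2i\xi)^{1/2}}\varphi(\xi).$$
The test functions on both sides decay rapidly, so the identity continues meromorphically in $s$. At $s=\frac12$ we have $\varphi_c(x)=c^{3/2}\psi^*(x/d^2)$, which gives the lemma. ∎

*Proof of Proposition 6.* Expand $W(x,xv)$ in a Fourier series in $x$. The coefficients decay rapidly, and the estimates below depend on only finitely many derivatives. We may therefore assume that the weight is $W_1(m/M)W_2(\vartheta^2r/m)$, with $W_1,W_2$ smooth and supported in $[\frac14,4]$.

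Put $u=\frac14-\frac lm=-\frac r{4m}$ and $v=-4\vartheta^2u$. Then $e^{i\nu\theta}W_2(\vartheta^2r/m)=\Psi(u)$, where
$$\Psi(u)=W_2(v)e^{iT\phi(1/v)}.$$
We have $\|\Psi\|_2\ll\vartheta^{-1}$. The $u$-derivative of the phase is positive and of size $Y:=\nu\vartheta^3$, and $T\ge\nu R^{-1/2}\ge\nu^{1/3}$.

Let $\psi$ be the Fourier transform of $\Psi$ multiplied by a smooth cutoff to a sufficiently wide range $y\asymp Y$, $y>0$. Integration by parts shows that $\Psi(u)-\check\psi(u)\ll\nu^{-A}(1+|u|)^{-A}$. By Lemma 7, up to a negligible error,
$$S=M\sum_{d\le4M}\sum_D(-1)^{dD}\mathcal K_d(D)\mathcal L_D(\tfrac12)\check{\psi^*}\Big(\frac{d^2D}4\Big),\qquad\mathcal K_d(D)=\sum_c\frac{a_c(D)}{\sqrt c}W_3\Big(\frac{cd}M\Big),$$
where $W_3(x)=xW_1(x)$.

The function $\psi^*$ is supported on an interval of length $O(1/Y)$, and $\|\psi^*\|_2\le\|\psi\|_2\ll\vartheta^{-1}$. Splitting its support into intervals of length $4$ and using Parseval's identity, we get
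$$\sum_{n\in\mathbb Z}|\check{\psi^*}(n/4)|^2\ll(1+Y^{-1})\vartheta^{-2}.\tag{4.5}$$
Since $\psi^{(j)}\ll\vartheta^{-2-2j}$, we have $(\psi^*)^{(j)}\ll TQ^j$ with
$$Q=Y^2\vartheta^{-2}=\nu^2\vartheta^4\ge M^2\nu^{-2\varepsilon}.$$
We may therefore restrict to $d^2|D|\le Q_1:=Q\nu^{3\varepsilon}$.

Apply Mellin inversion to $\mathcal K_d(D)$, whose generating series is $\mathcal L_D(s)/\zeta(2s)$, and move to $\Re s=\frac12$. This gives
$$\mathcal K_d(D)\ll\int_{\mathbb R}\frac{|\mathcal L_D(\frac12+iv)|}{(1+|v|)^{10}}\,dv+\mathbf 1_{D=\square}\,\nu^\varepsilon\Big(\frac Md\Big)^{1/2},$$
where $0$ counts as a square. For squares, $\mathcal L_D(\frac12)\ll\nu^\varepsilon$. Hence, by (2.3),
$$\sum_{|D|\le Q_1/d^2}|\mathcal K_d(D)\mathcal L_D(\tfrac12)|^2\ll\nu^{O(\varepsilon)}\frac{Q_1+MQ_1^{1/2}}{d^2}\ll\nu^{O(\varepsilon)}\frac Q{d^2}.$$
Cauchy's inequality and (4.5) now give $S\ll\nu^{O(\varepsilon)}M\vartheta^{-1}(Q+Q/Y)^{1/2}$. This is the claim, since $M/\vartheta=N^{1/2}$ and $Q/Y=\nu\vartheta$. ∎

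## 5. A second exponential sum estimate

We keep the notation $\vartheta,N,T,\phi,B$ of §4.

**Proposition 8.** *Let $1\le M\le R$ and suppose that $\nu/\vartheta\le N\le\nu^{6/5}$. Put $C=\nu^{1/5}/\vartheta$. For uniformly flat functions $W_c$, let*
$$S_c={\sum_{m,r}}'\,b_c(-mr)\,e^{i\nu\theta}\,W_c\Big(\frac mM,\frac rR\Big).$$
*Then*
$$\sum_{c\le C}c^{-1/2}|S_c|\ll\nu^\varepsilon(N\nu/\vartheta)^{1/2}.$$

*Proof.* Since $M=\vartheta\sqrt N$ and $R=\sqrt N/\vartheta$, the hypotheses imply
$$\vartheta\ge\nu^{-1/5},\qquad\nu^{2/5}\le M\le\vartheta\nu^{3/5},\qquad R\le\nu^{3/5}/\vartheta.$$
Set
$$\eta=\nu^{-2/5},\quad H_1=\eta M,\quad H_2=\eta R,\quad\Xi_1=\nu^{4/5}/M,\quad\Xi_2=\nu^{4/5}/R.$$
Then
$$H_1,\,H_2,\,\Xi_2\ge1,\qquad\Xi_1\ge C\ge\nu^{1/5},\qquad H_2\Xi_2\ge C,\qquad CT=\nu^{6/5},\qquad T\ge R.\tag{5.1}$$

Write $c=c_0c_1$, where $c_0$ is the product of the odd primes dividing $c$ exactly once. As $4c_1$ is squarefull, $\sum_{c_1\le C}c_1^{-1/2}\ll\nu^\varepsilon$. By Cauchy's inequality it suffices to prove, for each fixed $c_1$, that
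$$\sum_{c_0}|S_c|^2\ll\nu^\varepsilon N\nu/\vartheta=\nu^{4/5+\varepsilon}CN.$$

**Step 1: differencing.** Write $S_c=\sum_{n\in\mathbb Z^2}\mathcal F_c(n)$. We have $N/(H_1H_2)=\nu^{4/5}$, so van der Corput's inequality gives
$$|S_c|^2\ll\nu^{4/5}\sum_{|h_1|\le H_1,\ |h_2|\le H_2}|\Sigma_{c,h}|,\qquad\Sigma_{c,h}=\sum_n\mathcal F_c(n+h)\overline{\mathcal F_c(n)}.$$
By (2.1),
$$|b_c(-mr)|^2\ll c^\varepsilon(c,m)(c,r),\tag{5.2}$$
so $\Sigma_{c,0}\ll\nu^\varepsilon N$. It remains to prove
$$\sum_{h\ne0}\sum_{c_0}|\Sigma_{c,h}|\ll\nu^\varepsilon CN.\tag{5.3}$$

Let $\kappa_c(m,r)=\mathbf 1_{4\mid m+r}\,b_c(-mr)$, which is periodic modulo $q=4c$. Poisson summation gives
$$\Sigma_{c,h}=\sum_{\xi\in\mathbb Z^2}\mathcal C(\xi)\mathcal I(\xi),\qquad\mathcal C(\xi)=\frac1{q^2}\sum_{n\bmod q}\kappa_c(n+h)\kappa_c(n)e\Big(\frac{\xi\cdot n}q\Big),$$
where $\mathcal I(\xi)$ is the Fourier transform at $\xi/q$ of the smooth factor.

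**Step 2: the complete sums.** Factor $\mathcal C(\xi)$ by the Chinese remainder theorem. The factor modulo $4c_1$ is $O(\nu^\varepsilon)$, by Cauchy's inequality and (5.2). The factor at a prime $p\mid c_0$ is the product over $i=1,2$ of
$$\frac1p\sum_{x\bmod p}\Big(\frac{x(x+h_i)}p\Big)e\Big(\frac{\xi_i'x}p\Big),$$
where $\xi_i'$ is a unit multiple of $\xi_i$. By Weil's bound this has absolute value at most $2p^{-1/2}$, unless $p$ divides both $h_i$ and $\xi_i$. Thus
$$\mathcal C(\xi)\ll\nu^\varepsilon c_0^{-1}(c_0,h_1,\xi_1)^{1/2}(c_0,h_2,\xi_2)^{1/2}.$$
Call $(h,\xi)$ *exceptional* if $h_1=\xi_1=0$ or $h_2=\xi_2=0$. For $|\xi|\le\nu^{O(1)}$ we conclude that
$$\sum_{c_0}|\mathcal C(\xi)|\ll\begin{cases}\nu^\varepsilon C&\text{if }(h,\xi)\text{ is exceptional},\\ \nu^\varepsilon&\text{otherwise}.\end{cases}\tag{5.4}$$

**Step 3: the integrals.** Fix $h\neq0$, and write $(h_1/M,h_2/R)=\delta\mathbf e$ with $\delta>0$ and $|\mathbf e|=1$. Put $F=T\delta$. Since $1/R\le\delta\ll\eta$, we have
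$$1\le F\ll\nu^{3/5},\qquad T\delta^3\ll1.$$
In $\mathcal I(\xi)$ substitute $n+h/2=(Mz_1,Rz_2)$, and write $x=z_1/z_2$ and $y=z_2$. By (4.1) and Taylor's formula, the differenced phase is $Fg(z)+O(T\delta^3)$, where
$$g(z)=\mathbf e\cdot\nabla\big(\phi(z_1/z_2)\big)=\frac{G(x)}y,\qquad G(x)=\frac{e_1-e_2x}{B(x)}.$$
The remainder and its derivatives are bounded, so it can be absorbed into the weight. For some flat $\widetilde W$ we therefore have
$$|\mathcal I(\xi)|=N\Big|\int\widetilde W(z)e^{iF(g(z)-\mathbf b\cdot z)}dz\Big|,\qquad\mathbf b=\frac{2\pi}{qF}(M\xi_1,R\xi_2).$$
Since $qF\ll\nu^{4/5}$, integration by parts allows us to restrict to $|\xi_i|\le\nu^\varepsilon\Xi_i$.

Put $\tau=\nu^\varepsilon F^{-1/2}$, and partition the integral smoothly into squares of side $F^{-1/2}$. After rescaling such a square, the phase is linear up to a function with bounded derivatives. A square containing a point with $|\nabla g-\mathbf b|>\tau$ therefore contributes negligibly. Up to a negligible error,
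$$\mathcal I(\xi)\ll N\operatorname{meas}\{z\in[\tfrac12,2]^2:\ |\nabla g(z)-\mathbf b|\le\tau\}.$$

Now $\nabla g=y^{-2}\mathbf v(x)$ with $\mathbf v=(G',-(xG)')$. The functions $G$ and $G'$ have no common zero. By compactness, $|\mathbf v(x)|\asymp1$ on $[\frac14,4]$, uniformly in $\mathbf e$ and $\vartheta\in[0,1]$. For each $x$, the variable $y$ is thus confined to a set of measure $O(\tau)$.

For $\xi\ne0$ let $\mathbf u=\mathbf b/|\mathbf b|$. This is the direction of $(\xi_1/\Xi_1,\xi_2/\Xi_2)$, and **it does not depend on $c$**. We obtain
$$\mathcal I(\xi)\ll N\tau\,\mathfrak m(\xi),\qquad\mathfrak m(\xi)=\operatorname{meas}\{x\in[\tfrac14,4]:\ |\det(\mathbf v(x),\mathbf u)|\le4\tau\}.\tag{5.5}$$
For $\xi=0$ the set of $z$ above is empty unless $\tau\gg1$. So (5.5) also holds for $\xi=0$ if we put $\mathfrak m(0)=\tau$.

**Step 4: sublevel sets.** A calculation gives
$$\det(\mathbf v(x),\mathbf u)=p'(x),\qquad p(x)=\frac{(u_2+u_1x)(e_1-e_2x)}{B(x)}.$$
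We prove three estimates for nonzero $\xi$.

*(i) We always have $\mathfrak m(\xi)\ll\tau^{1/3}$.*

Suppose that $p',p'',p''',p^{(4)}$ all vanish at $x_0$. Then $pB-p(x_0)B$ vanishes to order at least five at $x_0$. Since $pB$ is a nonzero polynomial of degree at most two, this forces $p(x_0)\ne0$ and $B'''(x_0)=B^{(4)}(x_0)=0$. But $B'''(x)=\frac38x^{-5/2}(1-\vartheta^2x)$ has no multiple zero. By compactness, $\sum_{j=1}^4|p^{(j)}(x)|\gg1$ uniformly in all parameters. So $[\frac14,4]$ splits into $O(1)$ intervals, on each of which one of these four derivatives is bounded away from zero. The standard sublevel set estimate gives (i).

*(ii) If the lines $\mathbb R\mathbf u$ attached to a set of frequencies make mutual angles at least $\sigma$, then $\sum\mathfrak m(\xi)\ll\tau/\sigma+\tau^{1/3}$.*

If $\tau\gg\sigma$, each $x$ is counted $O(\tau/\sigma)$ times, and we are done. Otherwise let $\alpha(x)$ be a continuous argument of $\mathbf v(x)$. The components of $\sqrt x\,\mathbf v(x)$ are rational functions of bounded degree, and hence so is $\alpha'$. By the proof of (i), $\alpha'$ is not identically zero. Split $[\frac14,4]$ into $O(1)$ intervals in whose interiors $\alpha'$ is monotone and nonzero.

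On each piece, the push-forward of Lebesgue measure under $\alpha$ has a monotone density on an interval of bounded length. We must add the masses of intervals of length $O(\tau)$ centred at $\sigma$-separated points. For the $O(1)$ centres within $\sigma$ of an endpoint we use (i). For any other centre, monotonicity bounds the mass by $O(\tau/\sigma)$ times the mass of the concentric interval of length $\sigma$. These longer intervals are disjoint, and (ii) follows.

*(iii) We have $\mathfrak m(\xi)\ll\tau$ if $(h,\xi)$ is exceptional. The same holds if $\xi_2=0$ and $\vartheta\le\vartheta_0$, where $\vartheta_0>0$ is a small absolute constant.*

In the exceptional case $p=\pm x/B$, so
$$p'(x)=\pm\frac{1-\vartheta^2x}{2\sqrt x\,(1+\vartheta^2x)^2}.$$
If $u_2=0$ and $\vartheta=0$, then $p'(x)=\pm\frac12x^{-1/2}(e_1-3e_2x)$. Neither function has a multiple zero. By compactness $|p'|+|p''|\gg1$ in both cases of (iii), which proves it.

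**Step 5: summation.** For fixed $\xi_2\ne0$, the lines attached to distinct $\xi_1$ make angles $\gg\nu^{-\varepsilon}|\xi_2|/(\Xi_1\Xi_2)$. Also $\tau^{-2/3}\le F^{1/3}\ll\nu^{1/5}\le\Xi_1$. By (ii),
$$\sum_{\xi:\ \xi_2\ne0}\mathfrak m(\xi)\ll\nu^\varepsilon\big(\tau\Xi_1\Xi_2+\tau^{1/3}\Xi_2\big)\ll\nu^\varepsilon\tau\Xi_1\Xi_2.$$
The terms with $\xi_2=0$ satisfy the same bound. If $\vartheta\le\vartheta_0$ this follows from (iii). Otherwise it follows from (i), because then $\Xi_2=\vartheta^2\Xi_1\gg\nu^{1/5}$.

The exceptional pairs carry the additional factor $C$ from (5.4). By (iii) and (5.1), their contribution to $\sum_\xi C\,\mathfrak m(\xi)$ is at most $\nu^\varepsilon$ times
$$C\tau\Xi_2\le\tau\Xi_1\Xi_2\quad(\text{if }h_1=0),\qquad C\tau\Xi_1\le H_2\,\tau\Xi_1\Xi_2\quad(\text{if }h_2=0).$$
Combining these bounds with (5.4) and (5.5), we find
$$\sum_{c_0}|\Sigma_{c,h}|\ll\nu^\varepsilon\frac{N\Xi_1\Xi_2}{T\delta}\big(1+H_2\mathbf 1_{h_2=0}\big).$$
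Since $\delta\ge\max(|h_1|/M,|h_2|/R)$,
$$\sum_{h\ne0}\frac{1+H_2\mathbf 1_{h_2=0}}\delta\ll(H_1R+H_2M)\log\nu\ll\eta N\log\nu.$$
Finally $N\Xi_1\Xi_2=\nu^{8/5}$ and $\nu^{8/5}\eta/T=C$. This proves (5.3). ∎

## 6. Proof of Theorem 4

Let $K$ be the given weight, which we may assume is large. Fix a small $\varepsilon_0>0$ and put
$$\Delta=K^{1/5}\ \text{ in case (a)},\qquad\Delta=XK^{-3/5+5\varepsilon_0}\ \text{ in case (b)}.$$
Let $\mathcal Q_k$ denote $\langle L_f(\frac12)^2\rangle_k$ or $\langle A_f(X)^2\rangle_k$, respectively. Both are nonnegative, because $L_f(\frac12)$ and $A_f(X)$ are real. Fix a nonnegative $\Omega\in C_c^\infty(-1,1)$ with $\Omega(0)=1$. It suffices to prove
$$\sum_k\Omega\Big(\frac{k-K}\Delta\Big)\mathcal Q_k\ll\Delta K^{O(\varepsilon_0)}.\tag{6.1}$$

Expand one factor by (2.5) or (2.7). Up to a negligible error, $l\le K^{1+\varepsilon_0}$ in case (a) and $l\le XK^{\varepsilon_0}$ in case (b). Apply Lemma 5 to the other factor, in case (b) under the integral defining $A_f(X)$. The factor $e^{u^2}$ absorbs the dependence on $s$. The terms $P_k$ contribute $O(K^\varepsilon)$, and so do the terms $\mathcal R_k$, by (3.1). Hence
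$$\mathcal Q_k=-\sqrt{\frac{2\pi}\nu}\ {\sum_{m,r\ge1}}'\ \frac{\mathcal V(l)\,\mathcal A(D)}{l^{1/2}|D|^{1/4}}\sin\nu\theta+O(K^\varepsilon),\qquad l=\frac{m+r}4,\quad D=-mr.\tag{6.2}$$
In case (a), $\mathcal V(l)=V_{1/2}(l,k)$ and $\mathcal A(D)=\mathcal L_D(\frac12)$. In case (b), $\mathcal V(l)=U(l/X)$ and
$$\mathcal A(D)=\frac1{2\pi i}\int_{(0)}\mathcal L_D(\tfrac12+u)\Big(\frac{2\pi X\sqrt{|D|}}\nu\Big)^ue^{u^2}du=\sum_{c\ge1}\frac{b_c(D)}{\sqrt c}\,w\Big(\frac{c\nu}{2\pi X\sqrt{|D|}}\Big),\tag{6.3}$$
where $w(y)=(4\pi)^{-1/2}e^{-(\log y)^2/4}$.

Partition (6.2) smoothly into dyadic boxes $m\in[M/2,2M]$, $r\in[R/2,2R]$. Only $O(\log^2K)$ boxes matter. The summand is symmetric in $m$ and $r$, so we may assume $M\le R$. On such a box
$$\operatorname{dist}(\theta,\pi\mathbb Z)\asymp\vartheta,\qquad\nu^{-1/2}l^{-1/2}|D|^{-1/4}\asymp\Big(\frac\vartheta{\nu N}\Big)^{1/2}.$$
Apart from $\sin\nu\theta$, the summand varies smoothly with $k$ on the scale $K$. By Poisson summation over even $k$, boxes with $\vartheta>K^{\varepsilon_0}/\Delta$ contribute negligibly to (6.1).

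We bound each remaining box for each $k$ separately. The arithmetic coefficients are real, so we may replace $\sin\nu\theta$ by $e^{i\nu\theta}$.

**Case (a).** Here $\vartheta\le K^{-1/5+\varepsilon_0}$. By Proposition 6 the box contributes
$$\ll K^{O(\varepsilon_0)}(\nu\vartheta^5+\vartheta^2)^{1/2}\ll K^{O(\varepsilon_0)}.$$

**Case (b).** Suppose first that $N\le\nu/\vartheta$. The integral in (6.3) and the bound (2.3) give $\sum'|\mathcal A(-mr)|\ll N^{1+\varepsilon}$ on the box. So the box contributes $O(K^\varepsilon(\vartheta N/\nu)^{1/2})=O(K^\varepsilon)$.

Now suppose that $N>\nu/\vartheta$. We have
$$X\vartheta\le K^{3/5-4\varepsilon_0},\qquad\sqrt N=R\vartheta\ll K^{3/5-3\varepsilon_0}.$$
In particular $N\le\nu^{6/5}$. With $C=\nu^{1/5}/\vartheta$, the argument of $w$ in (6.3) is $\gg K^{7\varepsilon_0}c/C$, so the terms with $c>C$ are negligible. The remaining weights are uniformly flat, because $y^jw^{(j)}(y)\ll_j1$. By Proposition 8 the box contributes $O(K^\varepsilon)$.

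This proves (6.1) in both cases. ∎

## 7. Proof of Theorem 1

By (1.1),
$$\sum_{f\in\mathcal B_k}L_f(\tfrac12)=\frac\nu{2\pi^2}\langle L_f(\tfrac12)L_f(1)\rangle_k.\tag{7.1}$$
Mellin inversion gives $L_f(1)=e^{-1/4}\int_0^\infty A_f(X)X^{-3/2}dX$. Define
$$\mathcal P(X)=\sum_{l\ge1}\frac{\mathcal M_k-\log l}l\,U\Big(\frac lX\Big),\qquad\mathcal D(X)=\langle L_f(\tfrac12)A_f(X)\rangle_k-\mathcal P(X).$$
Since $\int_0^\infty U(l/X)X^{-3/2}dX=e^{1/4}\zeta(2)l^{-1/2}$, we have
$$e^{-1/4}\int_0^\infty\mathcal P(X)X^{-3/2}dX=\zeta(2)\big(\zeta(\tfrac32)\mathcal M_k+\zeta'(\tfrac32)\big).$$
In (7.1) this gives the main term of the theorem. Therefore
$$E(k)\ll k\int_0^\infty|\mathcal D(X)|X^{-3/2}dX.$$
We split the integral into three ranges.

*The range $X\le k^{3/5}$.* By (2.7), Theorem 3 and Hölder's inequality,
$$\mathcal D(X)=\sum_l\frac{\mathcal E_k(l)}{\sqrt l}U\Big(\frac lX\Big)\ll X^{1+\varepsilon}k^{-1/2}.$$

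*The range $k^{3/5}\le X\le k^{13/10}$.* Here $\mathcal P(X)\ll k^\varepsilon$. Cauchy's inequality and both parts of Theorem 4 give
$$\mathcal D(X)\ll k^{1/10+\varepsilon}(Xk^{-3/5})^{1/2}=X^{1/2}k^{-1/5+\varepsilon}.$$

*The range $X\ge k^{13/10}$.* Move the integral defining $A_f(X)$ to $\Re u=-\frac12$. The convexity bound gives $A_f(X)\ll k^{1+\varepsilon}X^{-1/2}$. By Theorem 4(a),
$$\mathcal D(X)\ll k^{11/10+\varepsilon}X^{-1/2}+(kX)^\varepsilon.$$

Each range contributes $O(k^{-1/5+\varepsilon})$ to the integral. Hence $E(k)\ll k^{4/5+\varepsilon}$. ∎

## 8. Proof of Theorem 2

### A formula for $E(k)$

Let $K\le k\le2K$. In (7.1), expand $L_f(1)$ by (2.5) and apply Lemma 5. Up to a negligible error, the terms $P_k(l,\frac12)$ contribute to $\langle L_f(\frac12)L_f(1)\rangle_k$ the amount
$$\frac1{2\pi i}\int_{(2)}\frac{L_\infty(s)}{L_\infty(1)}\zeta(2s)\Big(\mathcal M_k\zeta(s+\tfrac12)+\zeta'(s+\tfrac12)\Big)\mathcal H_1(s)\,ds.$$
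Move the contour to $\Re s=\frac14$, where the integral is $O(k^{-3/4}\log k)$. The pole at $s=1$ gives the main term of Theorem 1.

The residue at $s=\frac12$ vanishes. Indeed, with $s=\frac12+z$, the function $\mathcal H_1(s)$ is odd in $z$, and
$$\frac{L_\infty(s)}{L_\infty(\frac12)}\zeta(2s)=\frac{1+\mathcal M_kz+O_k(z^2)}{2z},\qquad\mathcal M_k\zeta(1+z)+\zeta'(1+z)=-\frac{1-\mathcal M_kz+O_k(z^2)}{z^2}.$$
Using (3.1) for the terms $\mathcal R_k$, we conclude that
$$\frac{E(k)}{\sqrt\nu}=-\frac{\sqrt{2\pi}}{2\pi^2}\sum_{l\le K^{1+\varepsilon}}\frac{V_1(l,k)}l\sum_{|t|<2l}\frac{\mathcal L_D(\frac12)}{|D|^{1/4}}\sin\nu\theta+O(K^{-1/4+\varepsilon}).\tag{8.1}$$

### The upper bound

Insert the integral for $V_1$ on the line $\Re s=1+\varepsilon$. By Minkowski's inequality, at the cost of a factor $K^\varepsilon$, we may replace $V_1(l,k)$ by a bounded sequence independent of $k$.

Write $(l,t)=(jl',jt')$ with $l',t'$ coprime, and put $D'=t'^2-4l'^2$. Fix $j$ and restrict to $Z\le l'<2Z$, where $Z\le K^{1+\varepsilon}$. The fractions $t'/l'$ are distinct, so the angles $\theta$ are $\gg Z^{-2}$ apart. Also $\mathcal L_D(\frac12)\ll K^\varepsilon|L(\frac12,\chi_{D'})|$.

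By the additive large sieve and (2.4), the sum over $k$ of the squared modulus of this part of (8.1) is
$$\ll K^\varepsilon\frac{K+Z^2}{j^3Z^2}\sum_{l'<2Z}\ \sum_{|t'|<2l'}\frac{|L(\frac12,\chi_{D'})|^2}{|D'|^{1/2}}\ll K^\varepsilon\frac{K+Z^2}{j^3Z}\ll\frac{K^{1+\varepsilon}}{j^3}.$$
Summing the square roots over $j$ and dyadic $Z$ gives $\sum_kE(k)^2/\nu\ll K^{1+\varepsilon}$, as required.

### The limit (1.2)

Multiply (8.1) by $\frac2K\Omega(k/K)\sin\nu\theta_0$ and sum over $k$. By the symmetry $t\mapsto-t$, we may replace $\sin\nu\theta\sin\nu\theta_0$ by $\cos\nu(\theta-\theta_0)$. By (2.6) and Poisson summation, the sum over $k$ is negligible unless $|\theta-\theta_0|\le K^{-1+\varepsilon}$.

Suppose that this holds and $\theta\ne\theta_0$. Then
$$\frac1{ll_0}\le\Big|\frac tl-\frac{t_0}{l_0}\Big|\ll K^{-1+\varepsilon}.$$
So $l\gg K^{1-\varepsilon}$ and $|D|\asymp l^2$, and there are $O(K^{1+\varepsilon})$ such pairs $(l,t)$. By Hölder's inequality and (2.4), they contribute $O(K^{-3/2+3/4+1/2+\varepsilon})=o(1)$.

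The terms with $\theta=\theta_0$ are those with $(l,t)=(jl_0,jt_0)$. By (2.6), $V_1$ is bounded and tends to $\zeta(2)$ for fixed $l$. Dominated convergence gives (1.2).

### The lower bound

Take $(l_0,t_0)=(1,0)$. By (2.2), the right side of (1.2) equals
$$-\frac{\sqrt\pi}{12}\,\frac{\zeta(\frac32)^2L(\frac12,\chi_{-4})}{L(2,\chi_{-4})}.$$
This is nonzero, since $L(\frac12,\chi_{-4})=1-3^{-1/2}+5^{-1/2}-\cdots>0$. Cauchy's inequality now gives $\sum_{K\le k\le2K}E(k)^2\gg K^2$. ∎

Theorem 2 shows that the exponent $4/5$ in Theorem 1 cannot be replaced by any number below $1/2$. It suggests that $E(k)\ll k^{1/2+\varepsilon}$ for every $k$, which I have not proved.

## References

[BF1] O. Balkanova, D. Frolenkov, *The mean value of symmetric square L-functions*, Algebra Number Theory 12 (2018), 35–59; arXiv:1610.06331.

[BF2] O. Balkanova, D. Frolenkov, *Non-vanishing of symmetric square L-functions in the weight aspect*, arXiv:2609.09942.

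[BF3] O. Balkanova, D. Frolenkov, *Moments and non-vanishing of Maass form symmetric square L-functions in short intervals*, arXiv:2609.11119.

[HB] D. R. Heath-Brown, *A mean value estimate for real character sums*, Acta Arith. 72 (1995), 235–275.

[KM] E. Kowalski, P. Michel, *The analytic rank of $J_0(q)$ and zeros of automorphic L-functions*, Duke Math. J. 100 (1999), 503–542.

[KS] W. Kohnen, J. Sengupta, *On the average of central values of symmetric square L-functions in weight aspect*, Nagoya Math. J. 167 (2002), 95–100.

[KY] R. Khan, M. P. Young, *Moments and hybrid subconvexity for symmetric-square L-functions*, J. Inst. Math. Jussieu 22 (2023), 2029–2073; arXiv:2009.08419.

[Lam] J. W. C. Lam, *The second moment of the central values of the symmetric square L-functions*, Ramanujan J. 38 (2015), 129–145.

[Liu] S. Liu, *The first moment of central values of symmetric square L-functions in the weight aspect*, arXiv:1610.07652.

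[Z] D. Zagier, *Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields*, in Modular Functions of One Variable VI, Lecture Notes in Math. 627, Springer, 1977, 105–169.
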